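\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lW}{\lambda_W}
\newcommand{\lG}{\lambda_G}
\newcommand{\zinf}{z_\infty}
\newcommand{\eps}{\varepsilon_n}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\convp}{\stackrel{\mathrm{p}}{\longrightarrow}}
\newcommand{\convD}{\stackrel{\mathrm{D}}{\longrightarrow}}

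\title{A short proof of the central limit theorem for SIR epidemics
in populations with many large sub-communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the law of large numbers and the central limit
theorems of Ball, Sirl and Trapman for the final outcome of an SIR
(susceptible $\to$ infective $\to$ recovered) epidemic among many large,
weakly connected communities. All that is needed about a single community is
read off from one classical martingale identity, evaluated at four values of
its parameter. The spread between communities is then treated using
monotonicity, Chebyshev's inequality and the normal approximation to the
binomial distribution. The proof also weakens the hypotheses. The infectious
period need only have finite variance, and for communities of size $n$ the
bound $o(n^{2-\delta})$ on their number, used to obtain an explicit centring,
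becomes $o(n^2)$.

\medskip\noindent
\emph{MSC:} Primary 92D30; secondary 60F05.\\
\emph{Keywords:} Stochastic epidemic, final size, martingale, embedded
process, central limit theorem.
\end{abstract}

\section{Introduction}
\label{intro}

When a population consists of large communities with little contact between
them, an epidemic spreads on two scales. An introduction into a community
either dies out quickly or infects an almost deterministic fraction of it, and
only in the second case is the disease likely to travel further. One therefore
expects the communities to behave like the individuals of a Reed--Frost
epidemic. This is hard to justify at the precision of a central limit theorem
(CLT), because small errors made in each community accumulate when there are
many communities.

\citet{BST}, henceforth BST, overcame this difficulty. Their principal result
(Theorems~2.5 and~2.6; we use the numbering of the arXiv version) describes a
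global epidemic when both the size and the number of communities diverge. It
gives a law of large numbers, a CLT with an implicit centring and, under
further conditions, a CLT with an explicit centring. Their proof establishes
weak convergence of a single-community process in Skorohod space, derives a
functional CLT using bracketing entropy, and handles the conditioning on a
global epidemic by means of upper and lower bounding epidemics. The explicit
centring needs a rate of convergence for the mean size of a single-community
epidemic, which they obtain from branching process couplings, large deviation
estimates and susceptibility sets. We know of no other proof.

In this paper we prove both theorems without these tools and without using
any result of BST. There are two simplifications. First, one exact identity
for the final size shows that outbreaks in a community are either very small
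or close to their deterministic size. It also gives the probability of the
second alternative and the mean size, each with an error of order $1/n$ in a
community of size $n$. Second, the embedded process that determines the final
outcome is monotone. Second moments therefore suffice to locate and linearise
its stopping point, and a CLT is needed for just one binomial random variable.

The ingredients have a long history. The embedding is due to \citet{Sellke} and
\citet{ST85,ST90}. It was applied to populations of households by
\citet{BMST}, and to the present model by BST. The identity goes back to
\citet{Whittle} and \citet{Ball86}, and its martingale proof to \citet{PL}.
The closest precedent for our use of it is \citet{Rath}, whose
Proposition~1.1 contains the case of a constant infectious period. By choosing
the parameter suitably, he derives estimates for subcritical
Erd\H{o}s--R\'enyi graphs and the CLT for the giant component.
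Section~\ref{single} adapts this method to random infectious periods and
extracts from it the error bounds needed here. Linearising a monotone
empirical process by second moments is a familiar device for sample quantiles;
see \citet{Ghosh}.

Section~\ref{model} describes the model and states the results,
Section~\ref{proofs} contains the complete proof, and
Section~\ref{conclusions} makes some closing comments. Appendix~\ref{app},
on which nothing else depends, recovers the two remaining limit theorems of
BST, which concern epidemics that reach only a bounded number of communities.

\subsection{Notation}

We write $\convp$ and $\convD$ for convergence in probability and in
distribution as $n\to\infty$, $|\cdot|$ for the Euclidean norm and
$y_+=\max(y,0)$. The positive constants $c$ and $C$, and those implicit in
$O(\cdot)$, may change from line to line. They depend only on the model and on
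the number $s$ fixed in Theorem~\ref{thm:single}. Estimates are asserted for
all sufficiently large $n$.

\section{Model, main results and heuristics}
\label{model}

\subsection{Model and asymptotic regime}

There are $m+1$ communities $0,1,\dots,m$ of $n$ individuals each, where
$m=m_n$. Initially one member of community $0$ is infective and everyone else
is susceptible. Infectious periods are independent copies of a random variable
$I\ge0$ with mean $\mu_I$, variance $\sigma_I^2<\infty$ and Laplace transform
$\phi_I(\theta)=\E[\e^{-\theta I}]$. While infectious, an individual makes
\emph{local} contacts with each member of its own community at rate
$\beta_W^{(n)}$ and \emph{global} contacts with each member of the population
at rate $\beta_G^{(n)}$, according to independent Poisson processes. A
contacted susceptible becomes infective, and recovery confers permanent
immunity. We abbreviate $\beta=\beta_W^{(n)}$ and
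$\gamma_n=n^2m\beta_G^{(n)}$, and assume that, for some
$\lW,\lG\in(0,\infty)$,
\[
\eps:=n^{-1}+|n\beta-\lW|+|\gamma_n-\lG|\to0 .
\]

\subsection{Single-community epidemics}

Suppose that $R_0=\lW\mu_I>1$, and let $f(u)=\phi_I(\lW(1-u))$. Let $\pi_W$
and $\zinf$ be the unique solutions in $(0,1)$ of $\pi_W=f(\pi_W)$ and
$1-\zinf=\e^{-R_0\zinf}$. Put
\[
\bb=(1,\zinf,\mu_I\zinf)^\top
\qquad\text{and}\qquad
s_0=\max_{\pi_W<u<1}\frac{u}{f(u)}>1 .
\]
BST define $s_0$ as the largest value of $h\pi_W/f(h\pi_W)$ over $h>1$. This is
the same number, since $f(u)\ge u$ for $u\ge1$.

Consider one community, with local contacts only. Place $\ell\ge0$
\emph{seeds} on independently and uniformly chosen members, and start an
epidemic from the seeded individuals. Let $Z$ be its size, including the
initial infectives, and $A$ its \emph{severity}, the sum of the infectious
periods of those infected. Write
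\[
X=1_{\{Z\ge\log n\}},\qquad \bQ=(X,\,Z/n,\,A/n)^\top ,
\]
and call the outbreak \emph{large} if $X=1$. The following theorem says that
$\bQ$ is close to $\boldsymbol 0$ or to $\bb$, and that each seed produces the
second outcome with probability about $1-\pi_W$.

\begin{theorem}
\label{thm:single}
Suppose that $R_0>1$ and fix $s\in(1,s_0)$. Then $\E[A]=\mu_I\E[Z]$ and,
uniformly in $\ell\ge0$, with $\delta=(1+\ell)\eps$,
\begin{align}
\E[Z/n]&=\zinf(1-\pi_W^\ell)+O(\delta),\label{meanZ}\\
\E[X]&=1-\pi_W^\ell+O(\delta+n^{-\log s}),\label{meanX}\\
\E\big[|\bQ-X\bb|^2\big]&=O(\delta+n^{-\log s}).\label{L2}
\end{align}
\end{theorem}

\subsection{Diverging number of communities}

Now suppose that $m_n\to\infty$. Let $Z_T$ and $A_T$ be the size and severity
of the whole epidemic. Let $Z_C$ be the number of communities with at least
$\log n$ cases, and $\hat Z_C$ the number with at least one. We study
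\[
\bV_n=\Big(\frac{Z_C}{m},\,\frac{Z_T}{nm},\,\frac{A_T}{nm}\Big)^{\!\top}
\]
conditional on a \emph{global epidemic}, that is, on
$G_n=\{\hat Z_C\ge\log m\}$.

The early spread between communities resembles a Galton--Watson process
$\check{\mathcal B}$ with one ancestor. Each of its individuals has an
independent Bernoulli$(1-\pi_W)$ mark $\xi$ and, given $\xi$, a Poisson number
of children with mean $\lG\mu_I\zinf\xi$. The offspring mean is
\[
R_*=\lG(1-\pi_W)\mu_I\zinf ,
\]
so the extinction probability $\check\pi_G$ is less than $1$ exactly when
$R_*>1$. (The condition $R_*>1$ is understood to include $R_0>1$.)

For $t\ge0$, let $\br_n(t)=(x_n(t),z_n(t),a_n(t))^\top$ be the mean of $\bQ$
when the number of seeds is Poisson with mean $\gamma_nt$. Individuals then
escape seeding independently, each with probability
$\exp(-nm\beta_G^{(n)}t)$, so these are the functions $x^{(n)},z^{(n)},a^{(n)}$
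of BST. Their limits are
\[
\br(t)=(x(t),z(t),a(t))^\top=x(t)\bb,
\qquad x(t)=1-\e^{-\lG(1-\pi_W)t}.
\]
The function $a$ is bounded and strictly concave, with $a(0)=0$ and
$a'(0)=R_*$. If $R_*>1$, it has a unique fixed point $\tau>0$, and
$a'(\tau)=R_*(1-x(\tau))<1$. Let $\tau_n=\inf\{t>0:a_n(t)=t\}$, and let $\bN$
be a zero-mean normal vector with covariance matrix
\[
\frac{x(\tau)(1-x(\tau))}{[1-R_*(1-x(\tau))]^2}\,\bb\bb^\top .
\]

Heuristically, a total severity of $nmt$ sends about $\gamma_nt$ seeds to each
community, and these generate a total severity of about $nm\,a_n(t)$. A global
epidemic stops when the two severities agree, near $t=\tau_n$. The number of
large outbreaks at that point has binomial fluctuations, which feedback
amplifies by the factor $1/(1-a'(\tau))$.

\begin{theorem}
\label{thm:main}
Suppose that $m_n\to\infty$ and $R_*>1$. Then $\P(G_n)\to1-\check\pi_G>0$
and, conditional on $G_n$,
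\[
\bV_n\convp\br(\tau)
\qquad\text{and}\qquad
\sqrt{m_n}\,\big(\bV_n-\br_n(\tau_n)\big)\convD\bN .
\]
\end{theorem}

\begin{theorem}
\label{thm:explicit}
Suppose in addition that
\begin{enumerate}
\item[(i)] $\sqrt{m_n}\,\eps\to0$, and
\item[(ii)] $m_n=o(n^\theta)$ for some $\theta\in(0,2\log s_0)$.
\end{enumerate}
Then, conditional on $G_n$,
\[
\sqrt{m_n}\,\big(\bV_n-\br(\tau)\big)\convD\bN .
\]
For the joint convergence of the last two coordinates, (i) alone suffices.
\end{theorem}

These statements contain Theorems~2.5 and~2.6 of BST, who assume throughout
that $\E[I^{2+\alpha}]<\infty$ for some $\alpha>0$. Condition (ii) is their
(C5). Condition (i) consists of their (C2) and (C3) together with
$m_n=o(n^2)$. The last of these is weaker than their (C1), which asks that
$m_n=o(n^{2-\delta})$ for some $\delta>0$. Their (C4), an exponential moment
for $I$, is not needed.

\section{Asymptotic analysis of the model}
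\label{proofs}

Give every individual $v$ an infectious period $I_v$. Given these, draw a
\emph{local arc} from $v$ to each other member of its community independently
with probability $1-\e^{-\beta I_v}$. In a single community, the individuals
infected are those that can be reached from the seeds along local arcs.

\subsection{Single-community epidemics; proof of Theorem~\ref{thm:single}}
\label{single}

For integers $0\le k,z\le n$, define
\[
w_k(z)=\frac{\binom{n-z}{k}}{\binom nk}\,\phi_I(k\beta)^{-z}
=\prod_{j=0}^{z-1}\rho_j,
\qquad\text{where}\quad
\rho_j=\frac{\big(1-k/(n-j)\big)_+}{\phi_I(k\beta)} .
\]
The factors $\rho_j$ depend on $k$ and $n$, and are nonincreasing in $j$.

\begin{lemma}
\label{lem:identity}
We have $\E[A]=\mu_I\E[Z]$, $\E[(A-\mu_IZ)^2]=\sigma_I^2\E[Z]$ and
\begin{equation}
\label{identity}
\E[w_k(Z)]=(1-k/n)^\ell\qquad(k=0,1,\dots,n).
\end{equation}
\end{lemma}

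\begin{proof}
Starting from the seeds, examine the infected individuals one at a time,
revealing the infectious period and outgoing arcs of each. Every step reveals
fresh randomness and the procedure stops after $Z$ steps, so the first two
claims are Wald's equations.

Fix a set $B$ of $k$ individuals. For $j\le Z$, let $M_j=\phi_I(k\beta)^{-j}$
if $B$ contains no seed and receives no arc from the first $j$ individuals
examined, and let $M_j=0$ otherwise. If $j<Z$ and $M_j>0$, the next individual
lies outside $B$, and sends no arc to $B$ with probability $\phi_I(k\beta)$.
Thus $M_{\min(j,Z)}$ is a martingale and $\E[M_Z]=\E[M_0]=(1-k/n)^\ell$. Now
$M_Z>0$ exactly when $B$ escapes infection. By symmetry, this has probability
$\binom{n-Z}k/\binom nk$ given $Z$. Hence $\E[M_Z]=\E[w_k(Z)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We apply \eqref{identity} with four values of $k$. Since $w_k$ does not
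involve $\ell$, all the estimates are uniform in $\ell$.

\emph{Small outbreaks.} Choose $u\in(\pi_W,1)$ with $u/f(u)>s$, and take
$k=\lfloor(1-u)n\rfloor$. For a sufficiently small fixed $\eta\in(0,\zinf)$,
\[
\rho_{\lfloor\eta n\rfloor}\to\frac{1-(1-u)/(1-\eta)}{f(u)}>s .
\]
Thus $w_k(z)\ge s^z$ for $z\le\eta n$. Put $L=1_{\{Z>\eta n\}}$. As
$w_k\ge0$, \eqref{identity} gives
\begin{equation}
\label{small}
\E[s^Z(1-L)]\le1 .
\end{equation}
In particular,
\begin{equation}
\label{small2}
\E[Z(1-L)]=O(1),\qquad
\E|X-L|=\P(\log n\le Z\le\eta n)\le n^{-\log s}.
\end{equation}

\emph{The probability that $L=1$.} Take $k=\lfloor(1-\pi_W)n\rfloor$. Since
$\phi_I$ is Lipschitz on $[0,\infty)$, we have
$\phi_I(k\beta)=\pi_W+O(\eps)$. Hence $|\rho_j-1|\le C(1+j)\eps$ for
$j\le\eta n$, and $\rho_j\le\rho_0\le1+C\eps$ for all $j$. For $z\le\eta n$,
telescoping the product gives
\[
|w_k(z)-1|\le(1+C\eps)^z\sum_{j<z}|\rho_j-1|
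\le C\eps z^2(1+C\eps)^z\le C\eps s^z .
\]
Also $\rho_{\lceil\eta n/2\rceil}$ converges to a limit less than $1$. So, for
$z>\eta n$,
\[
w_k(z)\le(1+C\eps)^n(1-c)^{\eta n/2-1}=O(1/n).
\]
These two bounds and \eqref{small} show that $\E[w_k(Z)]=\P(L=0)+O(\eps)$.
The right-hand side of \eqref{identity} is $\pi_W^\ell+O(\ell/n)$, so
\begin{equation}
\label{meanL}
\E[L]=1-\pi_W^\ell+O(\delta).
\end{equation}

\emph{The size when $L=1$.} Take $k=1$ and $k=2$. Write $\bar Z=Z/n$ and
$g(y)=(1-y)\e^{R_0y}$. As $\E[I^2]<\infty$, we have
$-\log\phi_I(k\beta)=k\beta\mu_I+O(n^{-2})$, and therefore
$w_k(Z)=g(\bar Z)^k+O(\eps)$. By \eqref{identity},
$\E[g(\bar Z)^k]=1+O(\delta)$ for $k=1,2$. Thus
\begin{equation}
\label{gmoments}
\E[g(\bar Z)-1]=O(\delta)
\qquad\text{and}\qquad
\E[(g(\bar Z)-1)^2]=O(\delta).
\end{equation}
The function $\log g$ is strictly concave on $[0,1)$ and vanishes at $0$ and
$\zinf$. These are therefore the only zeros of $g-1$ in $[0,1]$, and both are
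simple. So $\Delta=\bar Z-\zinf L$ satisfies $|\Delta|\le C|g(\bar Z)-1|$,
whence $\E[\Delta^2]=O(\delta)$. Considering $L=0$ and $L=1$ separately,
Taylor's theorem gives
\[
g(\bar Z)-1=g'(\zinf)\Delta+O\big(\Delta^2+\bar Z(1-L)\big).
\]
Taking expectations and using \eqref{small2} and \eqref{gmoments}, we obtain
$\E[\Delta]=O(\delta)$.

Together with \eqref{meanL}, this proves \eqref{meanZ}. Equation \eqref{meanX}
follows from \eqref{small2} and \eqref{meanL}. Finally,
$\bar Z-\zinf X=\Delta+\zinf(L-X)$, and
$\E[(A/n-\mu_I\bar Z)^2]\le\sigma_I^2/n$ by Lemma~\ref{lem:identity}. These
give \eqref{L2}.
\end{proof}

\subsection{Embedding construction}
\label{embedding}

Let each community receive seeds at the points of an independent Poisson
process of rate $\gamma_n$ on the axis $t>0$, each seed landing on a uniformly
chosen member. Community $0$ receives one further seed at $t=0$, which
represents the initial infective. Let $\bQ_i(t)$ be the vector $\bQ$ produced
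in community $i$ by its seeds in $[0,t]$, and let $X_i(t)$ be its first
coordinate. These processes are independent and nondecreasing in each
coordinate, and $\bQ_1,\dots,\bQ_m$ are identically distributed with mean
$\br_n$. Define
\[
\bF(t)=(F_1(t),F_2(t),F_3(t))^\top=\frac1m\sum_{i=0}^m\bQ_i(t),
\qquad
T=\inf\{t\ge0:F_3(t)\le t\}.
\]
Since $F_3$ is bounded, nondecreasing and right-continuous, $T$ is finite and
$F_3(T)=T$.

The set of individuals infected in the epidemic does not depend on the order in
which contacts are followed. So follow local arcs instantly, and reveal global
contacts by running through the infectious periods of the infected individuals
one after another. Let $nmt$ be the amount of infectious time used so far. On
the $t$-axis, each individual receives global contacts at rate
$nm\beta_G^{(n)}=\gamma_n/n$, so these contacts may be taken to be the seeds.
The infectious time available at $t$ is $nmF_3(t)$, and it runs out at $t=T$.
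Hence we may take
\[
\bV_n=\bF(T),
\]
with $\hat Z_C$ equal to the number of communities seeded in $[0,T]$. This
representation is exact.

\subsection{The stopping point}
\label{stopping}

For the rest of Section~\ref{proofs}, suppose that $m_n\to\infty$ and
$R_*>1$. Write
\[
\bW(t)=(W_1(t),W_2(t),W_3(t))^\top=\sqrt m\,\big(\bF(t)-\br_n(t)\big).
\]

\begin{lemma}
\label{lem:moments}
The following hold uniformly for $t,t'\in[0,2\tau]$.
\begin{enumerate}
\item[(a)] $\E\big[|\bQ_1(t)-X_1(t)\bb|^2\big]\to0$, and
\[
|\br_n(t)-\br(t)|+|\br_n'(t)-\br'(t)|=O(\eps+n^{-\log s}).
\]
The term $n^{-\log s}$ may be omitted for the last two coordinates.
\item[(b)] $\tau_n=\tau+O(\eps)$ and, for some $c\in(0,1)$,
\[
a_n(t)-t\ge c\min(t,\tau_n-t)\quad(t\le\tau_n),\qquad
t-a_n(t)\ge c(t-\tau_n)\quad(t\ge\tau_n).
\]
\item[(c)] $\E\big[|\bW(t)-\bW(t')|^2\big]\le C|t-t'|$ and
$\E\big[|\bW(t)|^2\big]\le C(t+1/m)$.
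\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Lambda$ be Poisson with mean $\gamma_nt$. The first claim is
\eqref{L2} averaged over $\ell=\Lambda$. Let $\bq_n(\ell)$ be the mean of
$\bQ$ with $\ell$ seeds, which is bounded in $\ell$. Then
\[
\br_n(t)=\E[\bq_n(\Lambda)],\qquad
\br_n'(t)=\gamma_n\E[\bq_n(\Lambda+1)-\bq_n(\Lambda)].
\]
By Theorem~\ref{thm:single}, replacing $\bq_n(\ell)$ by $(1-\pi_W^\ell)\bb$
incurs an error of the stated order. Since
$\E[\pi_W^\Lambda]=\e^{-\gamma_n(1-\pi_W)t}$, the resulting expressions are
$\br(t)$ and $\br'(t)$ with $\gamma_n$ in place of $\lG$. That difference
contributes a further $O(\eps)$.

(b) For a small fixed $h>0$, the function $a(t)-t$ has positive derivative on
$[0,h]$, is positive on $[h,\tau-h]$, has negative derivative on
$[\tau-h,2\tau]$ and is negative at $2\tau$. By (a), the same is true of
$a_n(t)-t$, with all four quantities bounded away from $0$ uniformly in $n$.
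As $a_n(0)=0$, it follows that $\tau_n$ is the only zero of $a_n(t)-t$ in
$(0,2\tau]$, that it exceeds $\tau-h$, and that both inequalities hold. The
mean value theorem gives $|\tau_n-\tau|\le C|a_n(\tau)-a(\tau)|=O(\eps)$.

(c) The increment $\bQ_i(t)-\bQ_i(t')$ vanishes unless community $i$ receives a
seed between $t$ and $t'$, which has probability at most $\gamma_n|t-t'|$. Its
norm is at most $2+n^{-1}\sum_vI_v$, the sum being over that community. This
bound is independent of the seeds and has bounded second moment. Hence
$\E[|\bQ_i(t)-\bQ_i(t')|^2]\le C|t-t'|$, and the first claim follows by
independence. The second then follows from $\bW(0)=\bQ_0(0)/\sqrt m$.
\end{proof}

The next lemma shows that $T$ is either of order $1/m$ or within order
$1/\sqrt m$ of $\tau_n$.

\begin{lemma}
\label{lem:gap}
For every $u\ge1$,
\[
\limsup_{n\to\infty}\P\big(T\ge u/m,\ |T-\tau_n|>u/\sqrt m\big)\le C/u .
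\]
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:moments}(b), and put $t^+=\tau_n+u/\sqrt m$.
If $T>t^+$, then $F_3(t^+)>t^+\ge a_n(t^+)+cu/\sqrt m$, so $W_3(t^+)>cu$. By
Lemma~\ref{lem:moments}(c) and Chebyshev's inequality, this has probability at
most $C/u^2$.

For the values below $\tau_n$, put $d(t)=\min(t,\tau_n-t)$ and define
\[
t_0=u/m,\qquad t_{j+1}=t_j+\tfrac12c\,d(t_j),
\]
so that $t_j\uparrow\tau_n$. If $t_j\le T<t_{j+1}$, then monotonicity gives
\[
F_3(t_j)\le F_3(T)=T<t_{j+1}\le a_n(t_j)-\tfrac12c\,d(t_j).
\]
Since $t_j\ge1/m$, Chebyshev's inequality bounds the probability of this by
$Ct_j/(m\,d(t_j)^2)$. We sum this bound over the $j$ with
$t_j<\tau_n-u/\sqrt m$. While $t_j\le\tau_n/2$, we have
$d(t_j)=t_j=(1+c/2)^ju/m$, so these terms sum to at most $C/u$. After that,
$d(t_j)$ is multiplied by $1-c/2$ at each step and remains above $u/\sqrt m$,
so the other terms sum to at most $C/u^2$.
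\end{proof}

\subsection{Early stages of the epidemic}
\label{early}

Let $0=S_0<S_1<S_2<\cdots$ be the times of all the seeds in the population.
Then $\Gamma_j=(m+1)\gamma_nS_j$ $(j\ge1)$ are the points of a unit-rate
Poisson process, independent of where the seeds land. For $K\ge1$, the event
that the epidemic makes at least $K$ global contacts is
\begin{equation}
\label{HK}
H_K=\{T\ge S_K\}
=\big\{\Gamma_j\le(m+1)\gamma_nF_3(S_{j-1})\text{ for }j=1,\dots,K\big\}.
\end{equation}

\begin{lemma}
\label{lem:early}
\begin{enumerate}
\item[(a)] $\P(H_K)\to p_K$, the probability that $\check{\mathcal B}$ has
more than $K$ members in total.
\item[(b)] $\lim_{K\to\infty}\limsup_{n\to\infty}\P(G_n\triangle H_K)=0$, and
$\P(G_n)\to1-\check\pi_G>0$.
\item[(c)] Conditional on $G_n$, the sequence $\sqrt m\,(T-\tau_n)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With probability tending to $1$, seeds $0,\dots,K$ land in distinct
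communities. By Theorem~\ref{thm:single} with $\ell=1$, their contributions to
$mF_3$ then converge in distribution to
$\mu_I\zinf\xi_0,\dots,\mu_I\zinf\xi_K$, where the $\xi_j$ are independent
Bernoulli$(1-\pi_W)$ variables, independent of the $\Gamma_j$. Since each
$\Gamma_j$ has a density, \eqref{HK} gives
\[
\P(H_K)\to
\P\big(\Gamma_j\le\lG\mu_I\zinf(\xi_0+\dots+\xi_{j-1})
\text{ for }j=1,\dots,K\big).
\]
Construct $\check{\mathcal B}$ by assigning to its successive individuals, as
children, the Poisson points in consecutive intervals of lengths
$\lG\mu_I\zinf\xi_0,\lG\mu_I\zinf\xi_1,\dots$. The limiting event says that,
for each $j\le K$, the first $j$ individuals have at least $j$ children between
them. Its probability is therefore $p_K$.

(b) and (c) Outside $H_K$ at most $K$ communities are infected, so
$G_n\subseteq H_K$ once $\log m>K$. Also $mS_K\convD\Gamma_K/\lG$, so
Lemma~\ref{lem:gap} yields
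\begin{equation}
\label{HKgap}
\limsup_{n\to\infty}\P\big(H_K,\ |T-\tau_n|>u/\sqrt m\big)
\le\P(\Gamma_K\le\lG u)+C/u .
\end{equation}
The number of communities $1,\dots,m$ seeded by $t=\tau/2$ is binomial with
parameters $m$ and $1-\e^{-\gamma_n\tau/2}$, so
$\P(T\ge\tau/2,\ G_n^c)\to0$. Hence the right-hand side of \eqref{HKgap} also
bounds $\limsup_n\P(H_K\setminus G_n)$. It tends to $0$ on letting
$K\to\infty$ and then $u\to\infty$. Since $p_K\downarrow1-\check\pi_G$, this
proves (b). Replacing $H_K$ by its subset $G_n$ in \eqref{HKgap} and letting
$K\to\infty$ proves (c).
\end{proof}

\subsection{Final outcome; proofs of Theorems~\ref{thm:main}
and~\ref{thm:explicit}}
\label{final}

We first find the fluctuations at the deterministic point $\tau_n$, and then
move to the random point $T$. Write $W=W_1(\tau_n)$.

\begin{lemma}
\label{lem:clt}
We have $\bW(\tau_n)-W\bb\convp\boldsymbol 0$. Conditional on $G_n$, $W$ is
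asymptotically normal with mean $0$ and variance $x(\tau)(1-x(\tau))$.
\end{lemma}

\begin{proof}
Community $0$ contributes $O_p(m^{-1/2})$ to $\bW(\tau_n)-W\bb$. The rest is
$m^{-1/2}$ times a sum of $m$ independent centred copies of
$\bQ_1(\tau_n)-X_1(\tau_n)\bb$, and its second moment tends to $0$ by
Lemma~\ref{lem:moments}(a).

Fix $K$. Condition on the times and positions of seeds $0,\dots,K$, and on the
infectious periods and local arcs in the communities where they land. This
determines whether $H_K$ occurs. At least $m-K$ communities remain, and these
have received no seed by time $S_K=O_p(1/m)$. When $S_K<\tau_n$, their
indicators $X_i(\tau_n)$ are conditionally independent Bernoulli variables with
parameter
\[
x_n(\tau_n-S_K)=x_n(\tau_n)+O_p(1/m),
\]
because $x_n'$ is bounded. This parameter converges in probability to
$x(\tau)\in(0,1)$. The other communities, at most $K+1$ in number, contribute
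$O(K/\sqrt m)$ to $W$. The normal approximation to the binomial distribution
therefore gives, for every real $y$,
\[
\P(H_K,\ W\le y)\to p_K\,\Phi\Big(y\big/\sqrt{x(\tau)(1-x(\tau))}\Big),
\]
where $\Phi$ is the standard normal distribution function. Now let
$K\to\infty$ and apply Lemma~\ref{lem:early}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit of $\P(G_n)$ is given by Lemma~\ref{lem:early}(b). As it is positive,
terms that are $o_p(1)$ remain so conditional on $G_n$.

Fix a real number $v$. By Lemma~\ref{lem:moments}(c),
$\bW(\tau_n+v/\sqrt m)=\bW(\tau_n)+o_p(1)$. By parts (a) and (b) of that lemma,
$\sqrt m\,(\br_n(\tau_n+v/\sqrt m)-\br_n(\tau_n))\to v\,x'(\tau)\bb$. With
Lemma~\ref{lem:clt}, these give
\begin{equation}
\label{linear}
\sqrt m\,\big(\bF(\tau_n+v/\sqrt m)-\br_n(\tau_n)\big)
=\big(W+v\,x'(\tau)\big)\bb+o_p(1).
\end{equation}
Each coordinate on the left is nondecreasing in $v$, and the main term on the
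right is linear in $v$ with a fixed slope. On a bounded interval, the largest
error in each coordinate is thus at most the largest error on a finite grid
plus $C$ times the mesh. So \eqref{linear} holds uniformly for $v$ in bounded
intervals.

By Lemma~\ref{lem:early}(c), we may therefore substitute
$v=U:=\sqrt m\,(T-\tau_n)$, conditional on $G_n$. This gives
\begin{equation}
\label{atT}
\sqrt m\,\big(\bV_n-\br_n(\tau_n)\big)=\big(W+U\,x'(\tau)\big)\bb+o_p(1).
\end{equation}
Since $F_3(T)=T$ and $a_n(\tau_n)=\tau_n$, the third coordinate of \eqref{atT}
reads
\[
U=\mu_I\zinf W+a'(\tau)U+o_p(1).
\]
Solving for $U$ and using $\mu_I\zinf x'(\tau)=a'(\tau)<1$, we turn \eqref{atT}
into
\[
\sqrt m\,\big(\bV_n-\br_n(\tau_n)\big)=\frac{W}{1-a'(\tau)}\,\bb+o_p(1).
\]
By Lemma~\ref{lem:clt}, the right-hand side converges in distribution to $\bN$.
The law of large numbers follows, because $\br_n(\tau_n)\to\br(\tau)$.
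\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:moments}(a) and (b),
\[
\br_n(\tau_n)-\br(\tau)=O(\eps+n^{-\log s}),
\]
and the last two coordinates are $O(\eps)$. Condition (i) says that
$\eps=o(m^{-1/2})$. Under (ii) we may take $s=\e^{\theta/2}\in(1,s_0)$, and
then $n^{-\log s}=o(m^{-1/2})$ as well. Both claims now follow from
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding comments}
\label{conclusions}

The proof separates the roles of the two conditions in
Theorem~\ref{thm:explicit}. Condition (i) controls the bias of the mean
outcome in one community. Condition (ii) enters only through \eqref{small2},
where it ensures that few small outbreaks reach the threshold $\log n$. The
constant $s_0$ appears there as the best growth rate of $w_k$ over the choice
of $k$.

BST point out that their rate of convergence for the mean final size of a
single-population epidemic may be useful in its own right. Equation
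\eqref{meanZ} sharpens it to $O(1/n)$ when the contact rates converge at that
speed, assuming only a finite variance. They also ask for a usable centring
under a weaker restriction than (C1). Theorem~\ref{thm:explicit} extends the
range for size and severity to $m_n=o(n^2)$. An explicit centring for larger
$m_n$ would need further terms in \eqref{meanZ}, which we have not computed.

\appendix
\section{Epidemics that reach few communities}
\label{app}

Here we recover Theorems~2.2 and~2.3 of BST. Suppose that $R_0>1$. For the
statements about fluctuations, suppose also that $\E[I^{2+\alpha}]<\infty$ for
some $\alpha>0$ and that $\sqrt n\,(n\beta-\lW)\to0$; the latter is implicit in
BST. Like them, we then use the classical single-population CLT
\citep{vBML,ST90,BC}, in the form quoted in their Theorem~2.1. It states that,
with one seed and conditional on $X=1$,
\begin{equation}
\label{classical}
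\sqrt n\,(Z/n-\zinf,\ A/n-\mu_I\zinf)^\top\convD\bY ,
\end{equation}
where $\bY$ is a zero-mean normal vector with covariance matrix
\[
\frac{\zinf}{[1-R_0(1-\zinf)]^2}
\big\{(1-\zinf)\,\boldsymbol u\boldsymbol u^\top
+\sigma_I^2\,\boldsymbol v\boldsymbol v^\top\big\},
\qquad
\boldsymbol u=\binom{1}{\mu_I},\quad
\boldsymbol v=\binom{\lW(1-\zinf)}{1}.
\]
Put $\bD_n=\sqrt n\,(Z_T/n-\zinf Z_C,\ A_T/n-\mu_I\zinf Z_C)^\top$.

\begin{theorem}
In each of the following cases,
\[
(Z_C,Z_T/n,A_T/n)^\top\convD\zeta\bb
\qquad\text{and}\qquad
\bD_n\convD\sum_{i=1}^\zeta\bY_i ,
\]
where $\bY_1,\bY_2,\dots$ are independent copies of $\bY$, independent of
$\zeta$.
\begin{enumerate}
\item[(a)] The number $m\ge1$ is fixed and we condition on the initial
outbreak in community $0$ being large. Here $\zeta$ is the final size,
including the initial infective, of a Reed--Frost epidemic with one infective,
$m$ susceptibles and pairwise infection probability $1-\e^{-R_*/m}$.
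\item[(b)] We have $m_n\to\infty$ and condition on $G_n^c$. Here $\zeta$ is
the number of individuals with mark $1$ in $\check{\mathcal B}$ conditioned on
extinction. Moreover, $\hat Z_C$ converges in distribution to the total size
of that conditioned process, and $\P(G_n)\to1-\check\pi_G$ whatever the value
of $R_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The construction of Section~\ref{embedding} and equation \eqref{HK} are valid
for all $m$ and $R_*$. Fix $K$ and reveal the outbreaks caused by seeds
$0,\dots,K$ in turn. Given the past, a seed arriving in a community with $z$
cases either lands on one of them or starts a one-seed epidemic among the other
$n-z$ members, whose infectious periods and arcs are still unexamined.

If $z<\log n$, the second alternative has probability tending to $1$, and
Theorem~\ref{thm:single} and \eqref{classical} apply with $n-z$ in place of
$n$. The new outbreak is large with limiting probability $1-\pi_W$. Otherwise
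its size is $O_p(1)$ by \eqref{small}, and hence so is its severity. If
$z=\zinf n+o_p(n)$, the new outbreak is dominated by a Galton--Watson process
with offspring mean $(n-z)\beta\mu_I\convp R_0(1-\zinf)$. This limit is less
than $1$ because $g'(\zinf)<0$, so the size and severity are again $O_p(1)$.

By induction, the states after seeds $0,\dots,K$ converge jointly in
distribution to those of the following scheme, which is independent of the
$\Gamma_j$. Seeds succeed independently with probability $1-\pi_W$. The first
success in a community adds $\bb$ to $m\bF$ and an independent copy of $\bY$ to
the fluctuation vector, and all other seeds add nothing. Since the $\Gamma_j$
have densities, the stopping rule \eqref{HK} passes to the limit. Thus, on
$H_K^c$, the final outcome converges to that of the scheme. It remains to
identify the scheme and let $K\to\infty$.

In case (a), the first successes in communities $1,\dots,m$ occur at
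independent exponential values of $t$ with rate $\lG(1-\pi_W)$, and each
successful community adds $\mu_I\zinf/m$ to $F_3$. This is the construction of
\citet{Sellke} for the stated Reed--Frost epidemic. It uses finitely many seeds
almost surely, so we may let $K\to\infty$.

In case (b), seeds $0,\dots,K$ land in distinct communities with probability
tending to $1$. The scheme is then the construction of $\check{\mathcal B}$ in
the proof of Lemma~\ref{lem:early}(a), which did not use $R_*>1$, with one
individual for each infected community. Finally,
$\lim_K\limsup_n\P(G_n\triangle H_K)=0$. This is Lemma~\ref{lem:early}(b) if
$R_*>1$. If $R_*\le1$, it holds because $G_n\subseteq H_K$ for large $n$ and
$p_K\to0$. Since $\check\pi_G\ge\pi_W>0$, letting $K\to\infty$ completes the
proof.
\end{proof}

\end{document}
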